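\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\ii}{\mathrm i}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Weighted arcs and periods of meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{g,n}$ be a surface of genus $g$ with $n\ge1$ punctures. Chenakkod,
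Faraco and Gupta showed that every character of $H_1(S_{g,n};\Z)$ is the period
character of a meromorphic differential, and they decided which characters occur
in each stratum. We give a short proof of both results. The main step represents
the real part of a character by as many weighted arcs as possible without
disconnecting the surface. Such arcs either give a differential with a single
zero, or reduce the problem to the trivial character. The trivial character is
in turn reduced to a problem with one zero fewer. The argument treats all genera
together and assumes no case of the Hurwitz existence problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed, connected, oriented surface $S$ of genus $g$ and a set
$P=\{P_1,\dots,P_n\}$ of $n\ge1$ points on it. Write $S_{g,n}=S\setminus P$ and
$\Gamma=H_1(S_{g,n};\Z)$. A \emph{character} is a homomorphism
$\chi\colon\Gamma\to\C$. We say that $\chi$ is \emph{realized} by $\omega$ if
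$\omega$ is a meromorphic differential for some complex structure on $S$, its
set of poles is $P$, and
\[
\chi(\gamma)=\int_\gamma\omega\qquad\text{for all }\gamma\in\Gamma .
\]
In geometric terms, $\chi$ is then the holonomy of the translation structure
defined by $\omega$. Let $\gamma_i$ be a small counterclockwise loop about $P_i$.
Dropping the usual factor $2\pi\ii$, we call $r_i=\chi(\gamma_i)$ the
\emph{residue} of $\chi$ at $P_i$. The residues add up to zero.

\subsection{Prescribing the holonomy}
On a closed surface, the periods of holomorphic differentials are subject to two
conditions, found by Haupt \cite{Hau} and again by Kapovich \cite{Kap}.
Chenakkod, Faraco and Gupta proved that no condition survives once poles are
allowed \cite[Theorem A]{CFG}.

\begin{thma}\label{thmA}
Every character is realized by a meromorphic differential.
\end{thma}

\subsection{Prescribing the zeros and poles}
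Let $\kappa=(d_1,\dots,d_k)$, with $k\ge0$, and $\nu=(p_1,\dots,p_n)$ be tuples
of positive integers such that
\begin{equation}\label{deg}
\sum_{j=1}^k d_j=2g-2+\sum_{i=1}^n p_i .
\end{equation}
The stratum $\HH(\kappa;\nu)$ consists of the differentials that have a pole of
order $p_i$ at $P_i$ and exactly $k$ zeros, of orders $d_1,\dots,d_k$. For strata
of holomorphic differentials, the realization problem was solved by
Bainbridge--Johnson--Judge--Park \cite{BJJP} and Le Fils \cite{LF}. Its solution
for $\HH(\kappa;\nu)$ takes up most of \cite{CFG}. To state it in one piece, put
\[
N=N(\chi,\nu)=
\begin{cases}
\sum_i(p_i-1)&\text{if }\chi=0,\\[2pt]
\frac12\sum_i|r_i/c|&\text{if every $p_i$ is $1$ and $\chi(\Gamma)=c\,\Z$ with $c\ne0$},\\[2pt]
\infty&\text{otherwise.}
\end{cases}
\]

\begin{thma}\label{thmB}
A character $\chi$ is realized in $\HH(\kappa;\nu)$ if and only if
\begin{itemize}
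\item[(i)] $r_i\ne0$ whenever $p_i=1$, and
\item[(ii)] $d_j<N$ for every $j$.
\end{itemize}
\end{thma}

This contains Theorems B, C and D of \cite{CFG}. Their Theorem B is the case
$\chi=0$. Its third condition, on the number of zeros, follows from (ii), because
for $k=1$ condition (ii) reads $2g+n<2$. The hypotheses of their Theorem C imply
(i) and $N=\infty$. Their Theorem D is the case of simple poles and
$\chi(\Gamma)=\Z$.

\subsection{Relation to the Hurwitz existence problem}
When $N$ is finite, it is the degree of a branched cover of the sphere. So
Theorem~\ref{thmB} also constructs covers.

\begin{cora}\label{corC}
Let $\lambda$ and $\mu$ be partitions of $D$ with $a$ and $b$ parts, and let
$1\le d_j<D$ be integers with $\sum_jd_j=2g-2+a+b$. If $g=0$, assume also that
$d_j<D/\gcd(\lambda,\mu)$ for all $j$. Then there is a branched cover $S\to\cp$
of degree $D$ with branch data $\lambda$, $\mu$ and $(d_j+1,1,\dots,1)$,
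$1\le j\le k$.
\end{cora}

This is due to Boccara \cite{Boc} for $k=1$, to Song--Xu \cite{SX} for $g=0$, and
to Song--Xu--Ye \cite{SXY} for $g>0$. See also \cite[Corollaries F and H]{CFG},
and \cite{CKT} for a recent proof of a special case. None of these results is
used below.

\subsection{Earlier work and the method}
The proof in \cite{CFG} starts with punctured spheres and attaches handles. It
has separate constructions according to the volumes of the handles and to
whether the periods are trivial, collinear or rational. For integral periods in
genus zero it quotes a theorem of Gendron and Tahar \cite{GT}.

Here the work is done by one topological statement, Proposition~\ref{max}. A real
character with non-zero residues is carried by weighted arcs with connected
complement, and if there are as many arcs as possible, then either the complement
is a disc or all the weights are equal. The first alternative gives a
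differential with one zero. The second gives an induction on the number of zeros,
which settles the trivial and the integral characters together.

Several ingredients are borrowed. Lemma~\ref{planes} is Boissy's infinite
zippered rectangle construction \cite{Boi}, and Lemma~\ref{split} is the
splitting of a zero from \cite{KZ}. In genus zero our arcs form the weighted
trees that appear in \cite{GT} and \cite{PZ}. The move in Proposition~\ref{max}
adapts the way Pakovich and Zvonkin \cite[\S3]{PZ} join a weighted forest into a
tree in their proof of a theorem of Zannier \cite{Zan}. Discarding arcs until the
complement is connected is familiar from complexes of cycles \cite{BBM}. Gluing
along cylindrical ends, changing the marking, and passing between differentials
and branched covers all occur in \cite{CFG}. What appears to be new is the use of
a maximal arc system for the whole character in arbitrary genus, and the
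induction of Section~\ref{sec:ind}.

Apart from standard facts on the topology of surfaces \cite{FM}, we quote only
the flat model of a pole, which is recalled in Section~\ref{sec:geom}. We do not
address the finer question of realization in a given connected component of a
stratum, which was answered by Chen and Faraco \cite{CF}.

\subsection{Plan of the paper}
Sections~\ref{sec:geom} and~\ref{sec:split} describe the two constructions we
need. Part~1 deduces Theorem~\ref{thmA} from the first of them. Part~2 proves
Theorem~\ref{thmB}: necessity in Section~\ref{sec:nec}, and sufficiency in
Sections~\ref{sec:high}--\ref{sec:ind}. Corollary~\ref{corC} is proved at the end.

\section{Translation surfaces from graphs}\label{sec:geom}

\subsection{Conventions}
Realizability in a stratum is unaffected if we precompose $\chi$ with an
orientation-preserving homeomorphism of $S$ fixing each $P_i$, or multiply $\chi$
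by a non-zero constant. Since $\chi(\Gamma)$ is countable, after a rotation we may
assume that
\begin{equation}\label{inj}
\re\colon\chi(\Gamma)\to\R\quad\text{is injective.}
\end{equation}
We do so throughout, and we write $\xi=\re\chi$.

\subsection{Spines}
A \emph{spine} is a connected finite graph $K\subset S_{g,n}$ such that each
component of $S\setminus K$, called a \emph{face}, is an open disc containing
exactly one point of $P$. It is a deformation retract of $S_{g,n}$. A
\emph{labelling} of $K$ gives each edge $e$ an orientation and a number $z_e\in\C$
with $\re z_e>0$. Adding the numbers $\pm z_e$ along loops defines a character.

Walk around the boundary of a face, keeping the face on the left. A \emph{run} is
a string of consecutive edges of this walk, all traversed forward or all
traversed backward.

\begin{defn}
A labelled spine is \emph{$\nu$-admissible} if, for each $i$, the walk around the
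face of $P_i$
\begin{itemize}
\item is a single non-empty run, when $p_i=1$;
\item can be cut into $2(p_i-1)$ runs, possibly empty, that are alternately
forward and backward, when $p_i\ge2$.
\end{itemize}
\end{defn}

Since empty runs are allowed, a walk with at most two runs is acceptable for
every $p_i\ge2$, and any walk is acceptable when $p_i$ is large.

\begin{lem}\label{planes}
The character of a $\nu$-admissible labelled spine $K$ is realized by a
differential with a pole of order $p_i$ at $P_i$ and with no zeros outside the
vertices of $K$.
\end{lem}

\begin{proof}
Draw each run in $\C$ as a broken line, with sides $z_e$ if the run is forward and
$-z_e$ if it is backward. As $\re z_e>0$, a forward run moves steadily to the
right and a backward run to the left.

If $p_i=1$, extend the broken line periodically, and take the region on its left
modulo the period. This is a half-infinite cylinder. If $p_i\ge2$, extend each of
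the $2(p_i-1)$ broken lines by a horizontal ray at both ends, and take the region
on its left. These regions are alternately upper and lower half-planes with
polygonal boundary. Glue the final ray of each to the initial ray of the next by
a translation.

In both cases we have replaced the face by a flat punctured disc with the same
boundary walk. These are the standard flat models of poles: the end of a
half-infinite cylinder is a simple pole of $dz$, and the end of a cyclic chain of
$2(p-1)$ half-planes is a pole of order $p$ \cite[\S\S2.2, 3.3]{Boi}.

Each edge of $K$ occurs once forward and once backward. Glue its two copies by a
translation. We recover $S_{g,n}$, now with a translation structure whose cone
points are among the vertices of $K$. The differential $dz$ has integral $z_e$
along $e$.
\end{proof}

\section{Splitting a zero}\label{sec:split}

\begin{lem}\label{split}
A zero of order $d=d_1+\dots+d_k$ can be replaced by $k$ zeros of orders
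$d_1,\dots,d_k$, without changing the character, the poles or the other zeros.
\end{lem}

\begin{proof}
On a small closed disc $U$ about the zero we have $\omega=du$, where $u=z^{d+1}$
maps $U$ onto a round disc $\Delta$. Take a polynomial $q$ whose derivative has
exactly $k$ roots, of multiplicities $d_1,\dots,d_k$. Scale $q$ so that its
critical values lie in the interior of $\Delta$. Then $q^{-1}(\Delta)$ is a disc,
and its boundary covers $\partial\Delta$ with degree $d+1$, as $\partial U$ does.
So we can remove $(U,du)$ and glue in $(q^{-1}(\Delta),dq)$. Every loop can be
pushed off $U$, so the periods do not change.
\end{proof}

\begin{cor}\label{one}
The character of a $\nu$-admissible labelled spine with one vertex is realized in
$\HH(\kappa;\nu)$ for every $\kappa$ satisfying \eqref{deg}.
\end{cor}

\begin{proof}
The differential of Lemma~\ref{planes} vanishes at most at the vertex, so its
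order there is $2g-2+\sum p_i$. If this is positive, apply Lemma~\ref{split}.
\end{proof}

\part{Prescribed holonomy}

\section{Proof of Theorem \ref{thmA}}

Choose a spine that is a bouquet of loops. For each loop $e$, write $\chi(e)$ as a
sum of two numbers with non-zero real parts. Divide $e$ into two edges carrying
these numbers, and reverse an edge if its number has negative real part. The
result is a labelled spine with character $\chi$. It is $\nu$-admissible when the
$p_i$ are large, so Lemma~\ref{planes} realizes $\chi$. \qed

\begin{rmk}
Theorem~\ref{thmA} also follows, for any fixed complex structure, from the
classical fact that algebraic differentials compute the cohomology of a smooth
affine curve \cite{Gro}. That argument does not prescribe the zeros.
\end{rmk}

\part{Prescribed stratum}

\section{The necessary conditions}\label{sec:nec}

Suppose that $\omega\in\HH(\kappa;\nu)$ realizes $\chi$. A simple pole has
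non-zero residue, which is (i). If $\chi=0$, then $f=\int\omega$ is a meromorphic
function with poles of orders $p_i-1$. If all the poles are simple and
$\chi(\Gamma)=c\,\Z$, then $f=\exp\big(\frac{2\pi\ii}{c}\int\omega\big)$ is a
meromorphic function, of order $r_i/c$ at $P_i$, with no other zeros or poles. In
both cases $f$ has degree $N$, and it has local degree $d_j+1$ at the $j$-th zero
of $\omega$. This gives (ii).

From now on we assume (i) and (ii), and prove that $\chi$ is realized.

\section{Non-trivial holonomy I: a pole of higher order}\label{sec:high}

\begin{prop}\label{high}
If $\chi\neq0$ and some $p_i$ is at least $2$, then $\chi$ is realized in
$\HH(\kappa;\nu)$.
\end{prop}

\begin{proof}
Say $p_1\ge2$. Present $S$ as a $4g$-gon with opposite sides identified and with
$P$ in its interior. The sides become loops $a_1,\dots,a_{2g}$ at a single vertex
$Z$, and the boundary walk is $a_1\cdots a_{2g}\,a_1^{-1}\cdots a_{2g}^{-1}$. For
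$g=0$ we just have the point $Z$ and the empty walk.

\emph{We may assume that $\xi(a_j)>0$ for all $j$.} Let $g\ge1$, and let
$b_1,\dots,b_{2g}$ be the basis of $H_1(S;\Z)$ dual to the $a_j$ under the
intersection form. Put $b=\sum b_j$. The classes $b,\,b+b_1,\dots,b+b_{2g}$
generate $H_1(S;\Z)$ and meet every $a_j$ positively. They are primitive, so they
are represented by simple closed curves in $S_{g,n}$. If all the residues vanish,
then $\xi$ is a non-zero function on $H_1(S;\Z)$, so $\xi(\delta)\ne0$ for one of
these curves $\delta$. If some $r_i\ne0$, take any of the curves, and slide it
across $P_i$ if necessary to get $\xi(\delta)\neq0$. The powers of the Dehn twist
about $\delta$ replace the numbers $\xi(a_j)$ by
\[
\xi(a_j)+m\,(\delta\cdot a_j)\,\xi(\delta),\qquad m\in\Z,
\]
and for a suitable $m$ these are all positive.

Next, for each $i\ge2$ with $r_i\ne0$, add a loop $c_i$ at $Z$ that encloses $P_i$
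and no other puncture, oriented so that $\xi(c_i)>0$. Attach these loops side by
side in the corner between $a_{2g}$ and $a_1^{-1}$. Order them so that the walk
around the face of $P_1$ meets first those that it traverses forward. This walk
then has at most two runs, and the face inside each $c_i$ has one. The graph has
at least one edge, since $\chi\ne0$.

Each remaining puncture $P_i$, $i\ge2$, lies in the face of $P_1$ and has $r_i=0$,
so $p_i\ge2$ by (i). Cut it off in a bigon, by adding a parallel copy $e'$ of an
edge $e$ of that face. Then $\chi(e')=\chi(e)$, the bigon has two runs, and the
face of $P_1$ keeps its pattern of runs.

We now have a spine with one vertex. Labelling each loop by its value under $\chi$
makes it $\nu$-admissible, and Corollary~\ref{one} applies.
\end{proof}

\section{Non-trivial holonomy II: simple poles}\label{sec:simple}

In this section every $p_i$ is $1$. By (i) and \eqref{inj}, each $\xi(\gamma_i)$
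is non-zero. Call $P_i$ a \emph{source} if $\xi(\gamma_i)<0$ and a \emph{sink} if
$\xi(\gamma_i)>0$.

\begin{defn}
An \emph{arc system} for $\xi$ is a finite family of embedded arcs $e$, each
running from a source to a sink, together with weights $w_e>0$. The interiors of
the arcs must be disjoint from each other and from $P$, and we require that
\[
\xi(\gamma)=\sum_e w_e\,(\gamma\cdot e)\qquad\text{for all }\gamma\in\Gamma .
\]
Here a crossing from the left of $e$ to its right counts as $+1$.
\end{defn}

The weights of the arcs ending at $P_i$ add up to $|\xi(\gamma_i)|$. In particular
every $P_i$ is an endpoint of some arc.

\subsection{Existence of arc systems}

\begin{lem}\label{exist}
There is an arc system for $\xi$.
\end{lem}

\begin{proof}
Let $W$ be the sum of $\xi(\gamma_i)$ over the sinks. Cut $S$ along $g+1$ disjoint
separating circles into a chain of pieces: a disc containing the sources, then $g$
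tori with two holes each, then a disc containing the sinks. Collapse each boundary
circle to a new puncture. Then $\xi$ restricts to a real character of each piece,
and each cutting circle becomes a sink of residue $W$ in the piece before it and a
source of residue $-W$ in the piece after it. We first find an arc system on each
piece.

On the first and the last piece, join the new puncture to each $P_i$ in the piece
by an arc of weight $|\xi(\gamma_i)|$.

Any other piece is a torus with one source $A$ and one sink $B$. Present it as a
square with $A$ and $B$ inside, and let $\alpha,\beta$ be the closed curves formed
by the sides. Dragging $B$ once around the torus, parallel to one of these curves,
changes the value of $\xi$ on the other by $\pm W$ and keeps its value on the
first. So we can choose the square with
\[
|\xi(\alpha)|\le W/2,\qquad|\xi(\beta)|\le W/2 .
\]
Join $A$ to $B$ by three arcs with disjoint interiors. The first crosses $\alpha$
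once and misses $\beta$, the second crosses $\beta$ once and misses $\alpha$, and
the third misses both. In $\R^2/\Z^2$ one can take the segments from
$(\frac14,\frac14)$ to $(\frac34,-\frac14)$, $(-\frac14,\frac34)$ and
$(\frac34,\frac34)$. Reflections of this picture give all four choices of signs
for the two crossings, and we choose the signs of $\xi(\alpha)$ and $\xi(\beta)$.
Give the arcs the weights
\[
|\xi(\alpha)|,\qquad|\xi(\beta)|,\qquad W-|\xi(\alpha)|-|\xi(\beta)|,
\]
omitting any arc of weight zero. This gives the right values on $\alpha$, on
$\beta$ and on the loop about $B$, which generate the homology of the piece.

To assemble the pieces, thicken each arc to a band whose width is its weight. On
each side of a cutting circle, the ends of the bands fill a circle of length $W$.
Glue the two sides isometrically. A line running lengthwise along the bands now
starts at a source, passes once through each piece, and ends at a sink. Cut along
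the finitely many such lines that contain a side of a band. This leaves finitely
many narrower bands from sources to sinks. Their cores, weighted by their widths,
give the value of $\xi$ on every loop contained in one piece. These loops generate
$\Gamma$, because the cutting circles are separating.
\end{proof}

\subsection{Maximal arc systems}
Given an arc system, let $F$ be the compact surface obtained by cutting $S$ along
the arcs. Each arc contributes a left side and a right side to $\partial F$. The
oriented boundary of $F$ runs along left sides from source to sink, and along
right sides from sink to source. Hence left and right sides alternate on each
boundary circle. If there are $E$ arcs, the Euler characteristic of $F$ is
\begin{equation}\label{euler}
2-2g-n+E .
\end{equation}

\begin{prop}\label{max}
There is an arc system for $\xi$ such that $F$ is connected, and either $F$ is a
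disc or all the weights are equal.
\end{prop}

\begin{proof}
Start with any arc system. If $F$ is disconnected, the boundary of one of its
components gives a relation $\sum\varepsilon_e\,e=0$ in $H_1(S,P;\R)$, where the
$\varepsilon_e\in\{0,\pm1\}$ are not all zero. Add to the weights a real multiple
of $(\varepsilon_e)$ that makes at least one weight zero and none negative, and
delete the arcs of weight zero. Repeating this, we reach a system with $F$
connected.

When $F$ is connected, \eqref{euler} is at most $1$, so $E$ is bounded. Among the
arc systems with $F$ connected, choose one with the most arcs. Suppose that $F$ is
not a disc and that the weights are not all equal.

We claim that there are arcs $e,f$ with $w_e<w_f$ whose left sides are joined by a
properly embedded path $\delta$ that does not separate $F$. If $\partial F$ is
connected, then $F$ has positive genus, and any two boundary points are joined by
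such a path. Otherwise, since every boundary circle contains a left side and the
weights are not all equal, two left sides of different weights lie on different
boundary circles. A path between different boundary circles does not separate.
This proves the claim.

Thicken $\delta$ to a quadrilateral $R\subset F$ that has the whole left sides of
$e$ and $f$ as two opposite sides (Figure~\ref{fig}). Since $R$ lies to the left
of both, its other two sides are an arc $e'$ from the source of $f$ to the sink of
$e$, and an arc $f'$ from the source of $e$ to the sink of $f$. The boundary of
$R$ gives $e+f=e'+f'$ in $H_1(S,P;\R)$, so
\[
w_e\,e+w_f\,f=(w_f-w_e)\,f+w_e\,e'+w_e\,f' .
\]
Thus we may delete $e$ and add $e'$ and $f'$, with the weights shown, to get an
arc system for $\xi$ with one more arc. Its complement is connected: $F\setminus R$
is connected, and deleting $e$ joins $R$ to it. This contradicts maximality.
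\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,scale=0.85]
\fill[gray!15] (0,0) rectangle (3,2);
\draw[thick,->] (0,0)--(2.9,0) node[midway,below] {$e$};
\draw[thick,->] (3,2)--(0.1,2) node[midway,above] {$f$};
\draw[dashed] (1.5,0)--(1.5,2) node[midway,right] {$\delta$};
\node at (0.6,1) {$R$};
\draw[->] (3.8,1)--(5,1);
\fill[gray!15] (6.2,0) rectangle (9.2,2);
\draw[thick,->] (9.2,2)--(6.3,2) node[midway,above] {$f$};
\draw[thick,->] (9.2,2)--(9.2,0.1) node[midway,right] {$e'$};
\draw[thick,->] (6.2,0)--(6.2,1.9) node[midway,left] {$f'$};
\foreach \x in {0,6.2}{
 \draw[fill=white] (\x,0) circle (2.5pt);
 \draw[fill=white] (\x+3,2) circle (2.5pt);
 \fill (\x+3,0) circle (2.5pt);
 \fill (\x,2) circle (2.5pt);}
\end{tikzpicture}
\caption{Gaining an arc. Sources are white and sinks are black. Two corners of the
same colour may be the same point of $S$.}\label{fig}
\end{figure}

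\subsection{From arcs to differentials}

\begin{cor}\label{dich}
At least one of the following holds.
\begin{itemize}
\item[(a)] The character $\chi$ is realized in $\HH(\kappa;\nu)$.
\item[(b)] We have $\chi(\Gamma)=c\,\Z$, and there is an arc system with $N$ arcs
and $F$ connected such that $\chi(\gamma)=c\sum_e\gamma\cdot e$ for all
$\gamma\in\Gamma$.
\end{itemize}
\end{cor}

\begin{proof}
Take the system of Proposition~\ref{max}. Since $F$ is connected, each arc $e$ has
a dual loop $e^*$ that crosses $e$ once, positively, and misses the other arcs. It
satisfies $\xi(e^*)=w_e$.

If $F$ is a disc, the dual loops can be drawn as the dual graph of the system,
which is a spine with one vertex. Label $e^*$ by $\chi(e^*)$, whose real part
$w_e$ is positive. The arcs at $P_i$ are all incoming or all outgoing, so the walk
around the face of $P_i$ is a single run. Corollary~\ref{one} gives (a).

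If all the weights equal $w$, then $\xi(\Gamma)=w\,\Z$. By \eqref{inj},
$\chi(\Gamma)=c\,\Z$ with $\re c=w$, and $\chi=(c/w)\,\xi$. Exactly $|r_i/c|$ arcs
end at $P_i$, so there are $N$ arcs in all. This is (b).
\end{proof}

\section{Trivial and integral holonomy}\label{sec:ind}

Proposition~\ref{high} and Corollary~\ref{dich} prove Theorem~\ref{thmB} whenever
$N=\infty$. We finish by induction on the number of zeros. Consider the following
statements, each made for all $g$ and $n$.
\begin{itemize}
\item[$(\mathrm T_k)$] Conditions (i) and (ii) are sufficient when $\chi=0$ and
there are $k$ zeros.
\item[$(\mathrm S_k)$] Conditions (i) and (ii) are sufficient when all the poles
are simple and there are $k$ zeros.
\end{itemize}

\subsection{Filling in the complement of the arcs}

\begin{lem}\label{TS}
$(\mathrm T_k)$ implies $(\mathrm S_k)$.
\end{lem}

\begin{proof}
We may assume that we are in case (b) of Corollary~\ref{dich}. Let $F$ have genus
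$h$, and let its boundary circles have $2m_1,\dots,2m_s$ sides, so that
$\sum m_l=N$. By \eqref{euler} we have $2-2h-s=2-2g-n+N$, and hence
\[
\sum_jd_j=2g-2+n=2h-2+\sum_{l=1}^s(m_l+1).
\]
Also $d_j<N=\sum m_l$. So $(\mathrm T_k)$ gives an exact differential $du$ on a
surface of genus $h$, with poles of orders $m_l+1$ and zeros of orders $d_j$. For
a large closed disc $\Delta\subset\C$, the surface $u^{-1}(\Delta)$ has genus $h$,
and its $s$ boundary circles cover $\partial\Delta$ with degrees $m_1,\dots,m_s$.
Identify it with $F$, respecting the orientations and the numbering of the
boundary circles.

Now regard $\Delta$, topologically, as $\cp$ cut open along the positive real ray
$\ell$, oriented from $\infty$ to $0$. Choose an orientation-preserving
homeomorphism from each arc onto $\ell$. Since left and right sides alternate on
$\partial F$, these maps define a covering $\partial F\to\partial\Delta$ of degree
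$m_l$ on the $l$-th circle. Two coverings of a circle by a circle with the same
positive degree differ by an orientation-preserving homeomorphism, which extends
over a collar. So we may choose the identification above in such a way that $u$
restricts to this covering on $\partial F$.

Then $u$ descends to a branched cover $f\colon S\to\cp$. The preimage of $\ell$ is
the union of the arcs, and the preimage of $\{0,\infty\}$ is $P$. Outside $P$, the
map $f$ has exactly $k$ critical points, of local degrees $d_j+1$. Pull back the
complex structure of $\cp$, and put
\[
\omega=\frac{c}{2\pi\ii}\,\frac{df}{f}.
\]
This differential has simple poles at $P$ and zeros of orders $d_1,\dots,d_k$. The
winding number of a loop about $0$ is its intersection number with $\ell$, so
$\int_\gamma\omega=c\sum_e\gamma\cdot e=\chi(\gamma)$.
\end{proof}

\subsection{Trading a zero for simple poles}

\begin{lem}\label{ST}
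For $k\ge1$, $(\mathrm S_{k-1})$ implies $(\mathrm T_k)$.
\end{lem}

\begin{proof}
We are given $p_i\ge2$ and $d_j<N=\sum(p_i-1)$. Put $b=N-d_k\ge1$, and mark $b$
further points $Q_1,\dots,Q_b$ on $S$. Choose an integer-valued character $\chi'$
of the surface with these $n+b$ punctures whose residues are
\[
-(p_i-1)\ \text{ at }P_i,\qquad d_k+1\ \text{ at }Q_1,\qquad
1\ \text{ at }Q_2,\dots,Q_b .
\]
This is possible because these numbers add up to zero. If $g>0$, we also make
$\chi'$ take the value $1$ on some non-separating curve.

We want to realize $\chi'$ with simple poles and with zeros of orders
$d_1,\dots,d_{k-1}$. Equation \eqref{deg} gives
\[
d_1+\dots+d_{k-1}=2g-2+n+b,
\]
which is the required degree relation, and (i) is clear. To check (ii), let $N'$
be the bound belonging to $\chi'$. If $g>0$ or $b>1$, then $\chi'$ maps onto $\Z$,
so $N'=N>d_j$. If $g=0$ and $b=1$, then $d_j\le n-1$ for $j<k$, while $N'\ge n$
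because $\chi'$ has $n$ negative residues.

So $(\mathrm S_{k-1})$ provides a differential $\omega'$ realizing $\chi'$. The
meromorphic function $f=\exp\big(2\pi\ii\int\omega'\big)$ has a pole of order
$p_i-1$ at $P_i$, a zero of order $d_k+1$ at $Q_1$, and simple zeros at
$Q_2,\dots,Q_b$. Therefore $df=2\pi\ii f\omega'$ has a pole of order $p_i$ at
$P_i$, a zero of order $d_k$ at $Q_1$, and otherwise only the zeros of $\omega'$.
It is an exact differential in $\HH(\kappa;\nu)$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\chi=0$ and $k=0$, then (i) and \eqref{deg} force $g=0$, $n=1$ and $p_1=2$,
and $dz$ on $\cp$ realizes $\chi$. This is $(\mathrm T_0)$. Lemmas~\ref{TS}
and~\ref{ST} now give
\[
(\mathrm T_0)\Rightarrow(\mathrm S_0)\Rightarrow(\mathrm T_1)\Rightarrow
(\mathrm S_1)\Rightarrow\cdots .
\]
The only case that these statements do not cover is that of a non-zero character
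with a pole of higher order, and this is Proposition~\ref{high}. Necessity was
shown in Section~\ref{sec:nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Take an integer-valued character whose residues are the parts of $\lambda$ and the
negatives of the parts of $\mu$. If $g>0$, choose it to map onto $\Z$. Its bound
$N$ for simple poles is $D$ if $g>0$, and $D/\gcd(\lambda,\mu)$ if $g=0$. By
Theorem~\ref{thmB} it is realized by some $\omega$ with simple poles and zeros of
orders $d_j$. Then $f=\exp\big(2\pi\ii\int\omega\big)$ has profiles $\lambda$ and
$\mu$ over $0$ and $\infty$, and its other critical points have local degrees
$d_j+1$. To make their images distinct, compose $f$, on a small disc about each of
them, with a homeomorphism of the image disc that fixes the boundary and moves the
centre.
\end{proof}

\end{document}
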